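\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of $BV$ regularity for\\ steady self-similar full Euler flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study bounded entropy solutions of the two-dimensional full polytropic Euler
equations that depend on the polar angle alone. Roberts proved that if there are
no stagnation points, and density and internal energy have positive lower bounds,
then such a solution is the sum of a Lipschitz function and a saltus function,
with uniform estimates for both. We give a short, elementary proof. It rests on
the observation that $\rho|N^2-c^2|$, where $N$ is the velocity normal to the ray
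and $c$ is the sound speed, is Lipschitz for every bounded weak solution of this
form.
\end{abstract}

\section{Introduction}

Near a point where several shocks and contact discontinuities meet, a plane gas
flow is commonly modeled by a steady solution that depends only on the polar
angle $\theta$ about that point. Regular and Mach reflection are the standard
examples (see \cite{BD,CF}). Flows of this kind also serve as initial data in a
numerical example of non-uniqueness due to Elling \cite{E}. They are usually
assembled from constant states, discontinuities and Prandtl--Meyer waves, and one
would like to know whether a solution that is merely bounded can be much rougher.

For unsteady flow in several dimensions, $BV$ estimates fail \cite{Ra}. For
self-similar solutions of one variable the situation is better. Dafermos \cite{D}
showed that $BV$ wave fans of small oscillation for strictly hyperbolic,
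genuinely nonlinear systems have no Cantor part. Elling and Roberts
\cite{ER,ER2} started from $L^\infty$, and proved that steady self-similar
entropy solutions close to a constant state are special functions of bounded
variation. Plohr, Schecter and Marchesin \cite{PSM} treat large bounded solutions
of strictly hyperbolic systems, and obtain $BV$ when the discontinuities are
finite in number. For the full polytropic Euler equations, Roberts
\cite[Theorem 6]{R} needs neither smallness nor finiteness, and admits sonic and
subsonic states. The purpose of this paper is to give a simpler proof of that
result, including its uniform estimates. It is Theorem \ref{main} below.

The proof in \cite{R}, the only earlier one known to us, is local. It classifies
the discontinuities of a bounded function by means of limits along subsequences,
derives the Lax conditions from the Hugoniot curve, and estimates the constant
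neighborhoods of shocks and contacts. The points with $|N|=c$, where shocks may
accumulate, are then handled with the eigenvectors of a Roe matrix, genuine
nonlinearity and the inverse function theorem.

We replace this analysis with one identity. Let $N$ and $L$ be the velocities
normal and tangential to the ray, and let $w=\rho(N^2-c^2)$. Then $w^2$ is a
polynomial in the four fluxes through the ray, which are Lipschitz, and
\[
(w^2)'=4\rho NL\,w .
\]
Hence $|w|$ is Lipschitz. Between consecutive zeros of $N$ the solution is an
affine function of $w$ with Lipschitz coefficients, so only the sign of $w$
remains to be controlled. The entropy inequality allows this sign to change at
most once on an interval where $N$ and $|w|$ do not vanish. The zeros of $N$ are
kept apart by Wirtinger's inequality.

Several ingredients come from earlier work. The equations of Section \ref{weak},
the division into sectors and the relation $L'=-N$ are in \cite{R}, where the
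last two appear after regularity has been proved. Summing shock strengths by
comparing them with lengths of disjoint intervals is an idea of \cite{ER,R}. It
is classical that given fluxes determine at most two states, of which the one
with subsonic normal velocity has the larger entropy (see \cite{CF}). An argument
like the end of our Lemma \ref{switch}, with two branches and a $\{0,1\}$-valued
function that selects between them, is used by Mei and Yuan
\cite[Appendix D]{MY} for a one-dimensional barotropic Riemann problem. No result
of these papers is assumed here.

Sections \ref{prelim} and \ref{weak} give the hypotheses and the equations.
Section \ref{sectors} separates the zeros of $N$, Section \ref{sonic} treats
$|w|$, and Section \ref{entropy} treats the sign of $w$. The theorem is proved in
Section \ref{regularity}. Section \ref{structure}, which is not needed for the
proof, interprets the construction in terms of waves.

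\section{Preliminaries}\label{prelim}

Fix $\gamma>1$. Let $\rho$ be the density, $\vec u$ the velocity and $e$ the
specific internal energy, and put $U=(\rho,\rho\vec u,E)$ with
$E=\rho(\frac12|\vec u|^2+e)$. The pressure, sound speed, total enthalpy and
(normalized) entropy of the polytropic gas are
\[
p=(\gamma-1)\rho e,\qquad c^2=\frac{\gamma p}{\rho},\qquad
h=\frac{E+p}{\rho}=\frac{|\vec u|^2}{2}+\gamma e,\qquad
S=\log\frac{p}{\rho^\gamma}.
\]
A \emph{steady self-similar entropy solution} is a measurable function
$U=U(\theta)$ that satisfies
\begin{gather}
\dv(\rho\vec u)=0,\qquad \dv(\rho\vec u\otimes\vec u)+\nabla p=0,\qquad
\dv(\rho h\vec u)=0,\label{euler}\\
\dv(\rho S\vec u)\ge0\label{second}
\end{gather}
in the sense of distributions. We need these only on $\R^2\setminus\{0\}$, and we
regard $U$ as a $2\pi$-periodic function on $\R$. As in \cite{R}, the entropy
inequality is a standing hypothesis, and so are the bounds
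\begin{equation}\label{bounds}
|U|\le C_0,\qquad \rho\ge C_0^{-1},\qquad e\ge C_0^{-1}\qquad\text{a.e.}
\end{equation}
They imply that all the quantities above are bounded and that $p$ has a positive
lower bound. The absence of stagnation points is needed only in the weak form
\begin{equation}\label{nostag}
\text{there is no nonempty open interval on which $\vec u=0$ a.e.}
\end{equation}
Throughout, $U$ satisfies \eqref{euler}--\eqref{nostag}. The letter $C$ stands
for constants that depend only on $\gamma$ and $C_0$, and $\rho_{\min}$,
$\rho_{\max}$ are the essential bounds of $\rho$. A \emph{version} of a function
is any function equal to it almost everywhere.

\section{Weak form in normal and tangential components}\label{weak}

A prime denotes $d/d\theta$. Let $n=(\sin\theta,-\cos\theta)$ and
$l=(\cos\theta,\sin\theta)$, so that $n'=l$ and $l'=-n$, and set
\[
N=\vec u\cdot n,\qquad L=\vec u\cdot l,\qquad m=\rho N,\qquad P=\rho N^2+p .
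\]
If $F(\theta)$ is a bounded vector field and $\Phi=\zeta(r)\phi(\theta)$ is a
test function with $\zeta\ge0$ and $\int_0^\infty\zeta\,dr=1$, then
\[
-\int_{\R^2}F\cdot\nabla\Phi
=\int_0^{2\pi}\big((F\cdot l)\phi+(F\cdot n)\phi'\big)\,d\theta .
\]
Thus $\dv F\ge0$ implies $(F\cdot n)'\le F\cdot l$, and likewise with equality.
The momentum equation becomes
\begin{equation}\label{vecmom}
(m\vec u+pn)'=\rho L\vec u+pl .
\end{equation}
Write $m\vec u+pn=Pn+mL\,l$ and take components along $n$ and $l$. Together with
the balances of mass, energy and entropy, this gives, in distributions on $\R$,
\begin{align}
m'&=\rho L,\label{mass}\\
P'&=2mL,\label{nmom}\\
(mL)'&=\rho L^2-\rho N^2,\label{tmom}\\
(mh)'&=\rho Lh,\label{energy}\\
(mS)'&\le\rho LS.\label{ent}
\end{align}
The right sides are bounded. Therefore the four fluxes $m$, $P$, $mL$, $mh$ have
versions with Lipschitz constant $C$, and we always use these versions.

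\section{Sectors, uniform distance between contacts}\label{sectors}

Let $Z=\{\theta: m(\theta)=0\}$. A \emph{sector} is a connected component of the
open set $\R\setminus Z$.

\begin{lemma}\label{transport}
On each sector, $L'=-N$, $h'=0$ and $\sgn(m)S'\le0$. Thus, up to versions, $L$ is
Lipschitz with constant $C$, $h$ is constant, and $S$ is monotone there.
\end{lemma}

\begin{proof}
Let $\phi$ be smooth with compact support in the sector. Then $\phi/m$ is
Lipschitz, and by mollification it may be used as a test function. For bounded
$f$, \eqref{mass} gives
\[
\big\langle (mf)'-\rho Lf,\ \phi/m\big\rangle
=-\int f\Big(m\,(\phi/m)'+m'\,\phi/m\Big)=-\int f\phi' .
\]
Take $f=L,h,S$ and use \eqref{tmom}--\eqref{ent}, with $m\phi\ge0$ in the last
case.
\end{proof}

\begin{lemma}\label{contacts}
The set $Z$ is nonempty, and any two of its points are at distance at least
$\omega:=\pi\sqrt{\rho_{\min}/\rho_{\max}}\ge\pi/C_0$. In particular, every
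sector has length between $\omega$ and $2\pi$.
\end{lemma}

\begin{proof}
If $Z$ were empty, then $L'=-N$ would make the periodic function $L$ strictly
monotone. Next, $Z$ contains no open interval, since on such an interval
$\rho N=m=0$ and $\rho L=m'=0$, contrary to \eqref{nostag}. So between any two
points of $Z$ there is a sector $I$.

At the endpoints of $I$ both $m$ and $mL$ vanish, because $|mL|\le C|m|$.
Integrating \eqref{tmom} gives $\int_I\rho L^2=\int_I\rho N^2$, that is,
$\int_I(m')^2/\rho=\int_I m^2/\rho$. By Wirtinger's inequality for functions that
vanish at both endpoints,
\[
\frac{\pi^2}{|I|^2}\int_I m^2\le\int_I(m')^2
\le\frac{\rho_{\max}}{\rho_{\min}}\int_I m^2 .
\]
Hence $|I|\ge\omega$. The bound $|I|\le2\pi$ holds because $Z$ is periodic.
\end{proof}

\section{Distance from the sonic state}\label{sonic}

Define
\[
w:=\rho(N^2-c^2)=\rho N^2-\gamma p .
\]
Since $2h-L^2=N^2+2\gamma e$, the definitions give the three identities
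\begin{equation}\label{linear}
\begin{aligned}
P-w&=(\gamma+1)\,p,\\
\gamma P+w&=(\gamma+1)\,\rho N^2,\\
\gamma P-w&=(\gamma-1)\,\rho\,(2h-L^2).
\end{aligned}
\end{equation}
The next lemma uses neither \eqref{second} nor \eqref{nostag}.

\begin{lemma}\label{modulus}
The function $|w|$ has a version $R$ that is Lipschitz on $\R$ with constant
$K:=\|2mL\|_{L^\infty}\le C$.
\end{lemma}

\begin{proof}
Multiplying the last two identities in \eqref{linear}, we find that $w^2$ is
almost everywhere equal to
\[
D:=\gamma^2P^2-(\gamma^2-1)\big(2m\,(mh)-(mL)^2\big).
\]
This is a polynomial in the four fluxes. It is therefore Lipschitz, and hence
nonnegative everywhere. By \eqref{mass}--\eqref{energy} and then \eqref{linear},
almost everywhere
\begin{align}
D'&=2mL\Big(2\gamma^2P-(\gamma^2-1)\big(\rho(2h-L^2)+\rho N^2\big)\Big)\notag\\
&=2mL\Big(2\gamma^2P-(\gamma+1)(\gamma P-w)-(\gamma-1)(\gamma P+w)\Big)\notag\\
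&=4mLw.\label{key}
\end{align}
So $|D'|\le2K\sqrt D$, and $\sqrt{D+\varepsilon}$ has Lipschitz constant $K$ for
every $\varepsilon>0$. Let $\varepsilon\to0$ and take $R=\sqrt D$.
\end{proof}

\section{Entropy}\label{entropy}

We now know that $w=\pm R$, with a sign that so far is only measurable. Let
$\mathcal J$ be the set of connected components of the open set $\{mR\neq0\}$.
These are countably many disjoint intervals, each contained in a sector.

\begin{lemma}\label{switch}
Each $J\in\mathcal J$ contains a point $\theta_J$ such that $\sgn w$ is almost
everywhere constant on each of the two components of $J\setminus\{\theta_J\}$.
\end{lemma}

\begin{proof}
On $J$ we have $e^S=p\,(\rho N^2)^\gamma|m|^{-2\gamma}$. The first two identities
in \eqref{linear} show that $-\gamma\le w/P\le1$ and that
\[
e^S=k\,G(w/P),\qquad G(z):=(1-z)(\gamma+z)^\gamma,
\]
where $k=\big(P/(\gamma+1)\big)^{\gamma+1}|m|^{-2\gamma}$ is continuous and
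positive on $J$. By continuity, $0<R/P\le\gamma$ everywhere on $J$. Moreover,
\[
G(z)<G(-z)\qquad\text{for }0<z\le\gamma .
\]
Indeed, for $1\le z\le\gamma$ we have $G(z)\le0\le G(-z)$, and the two values are
not both zero. For $0<z<1$,
\[
\log\frac{G(-z)}{G(z)}
=\int_0^z\Big(\frac{2}{1-s^2}-\frac{2}{1-s^2/\gamma^2}\Big)\,ds>0 .
\]
So the continuous functions $A_\pm:=k\,G(\pm R/P)$ satisfy $A_+<A_-$ on $J$, and
$e^S=A_\pm$ almost everywhere on $\{w=\pm R\}$.

Take the monotone, right-continuous version of $S$ provided by Lemma
\ref{transport}, and set
\[
\chi:=\frac{A_--e^S}{A_--A_+}.
\]
This is a version of the indicator function of $\{w>0\}$ on $J$. It is
right-continuous and has left limits. Hence it takes only the values $0$ and $1$,
and on each compact subinterval of $J$ it is a step function with finitely many
jumps. Consecutive jumps of such a function have opposite signs. But all jumps of
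$\chi$ have the same sign, since $S$ is monotone and $A_\pm$ are continuous. So
there is at most one jump. Let $\theta_J$ be its location, or any point of $J$ if
there is none.
\end{proof}

\section{Decomposition of the solution; regularity}\label{regularity}

\begin{theorem}[Roberts \cite{R}]\label{main}
Let $U$ be a steady self-similar entropy solution of the full polytropic Euler
equations that satisfies \eqref{bounds}. Suppose that $U$ has no stagnation
points, or merely that \eqref{nostag} holds. Then $U$ has a right-continuous
version of bounded variation, and on $[0,2\pi[$ this version can be written as
\[
U=U_L+U_S,
\]
where $U_L$ is Lipschitz and $U_S$ is a saltus (pure jump) function. The
Lipschitz constant of $U_L$ and the total variation of $U_S$ are bounded in terms
of $\gamma$ and $C_0$ alone. In particular, $U$ is a special function of bounded
variation.
\end{theorem}

\begin{proof}
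With $d\theta$ denoting Lebesgue measure, define
\[
\mu:=d\theta+\sum_{\eta\in Z}\delta_\eta
+\sum_{J\in\mathcal J}|J|\,\delta_{\theta_J}.
\]
Then $\mu([0,2\pi])\le C$, by Lemma \ref{contacts} and because the intervals $J$
are disjoint and of length at most $2\pi$. Discard a null set outside which all
the preceding almost everywhere statements hold. We claim that for all remaining
$\alpha<\beta$,
\begin{equation}\label{increment}
|U(\beta)-U(\alpha)|\le C\mu([\alpha,\beta]).
\end{equation}

If $[\alpha,\beta]$ meets $Z$, this follows from $|U|\le C_0$. Suppose then that
$[\alpha,\beta]$ lies in a sector. By \eqref{linear} and the definitions,
\[
\rho=\frac{\gamma P-w}{(\gamma-1)(2h-L^2)},\qquad
\rho\vec u=mn+\rho L\,l,\qquad
E=\rho h-\frac{P-w}{\gamma+1}.
\]
On the sector, $m,P,L,h,n,l$ are bounded by $C$ and have Lipschitz constant $C$
(Lemma \ref{transport}), while $2h-L^2\ge2\gamma/C_0$. Therefore
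\begin{equation}\label{affine}
U=X+wY,
\end{equation}
where $X$ and $Y$ are bounded by $C$ and have Lipschitz constant $C$ on the
sector. So it suffices to prove \eqref{increment} with $w$ in place of $U$.

If $w(\alpha)w(\beta)\ge0$, then
$|w(\beta)-w(\alpha)|=|R(\beta)-R(\alpha)|\le K(\beta-\alpha)$ by Lemma
\ref{modulus}. Otherwise
\[
|w(\beta)-w(\alpha)|=R(\alpha)+R(\beta).
\]
If $R$ has a zero in $[\alpha,\beta]$, this is again at most $K(\beta-\alpha)$.
If it has none, then $[\alpha,\beta]$ lies in some $J\in\mathcal J$ and contains
$\theta_J$ by Lemma \ref{switch}, so $\mu([\alpha,\beta])\ge|J|$. It remains to
see that $R\le C|J|$ on $J$. If $R$ vanishes at an endpoint of $J$, then
$R\le K|J|$. If not, both endpoints are in $Z$, so $|J|\ge\omega$, while
$R\le C$. This proves \eqref{increment}.

For $\phi\in C_c^\infty(]0,2\pi[)$, \eqref{increment} and Fubini's theorem give
\begin{align*}
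\Big|\int U\phi'\,d\theta\Big|
&=\lim_{\varepsilon\searrow0}
\Big|\int\frac{U(\theta+\varepsilon)-U(\theta)}{\varepsilon}\,
\phi(\theta)\,d\theta\Big|\\
&\le C\lim_{\varepsilon\searrow0}
\int\frac{\mu([\theta,\theta+\varepsilon])}{\varepsilon}\,|\phi(\theta)|\,d\theta
=C\int|\phi|\,d\mu .
\end{align*}
Since the dual of $L^1(\mu)$ is $L^\infty(\mu)$, we have $U'=g\mu$ on $]0,2\pi[$
with $|g|\le C$. Hence, for a constant $U_0$ and almost every
$\theta\in[0,2\pi[$,
\[
U(\theta)=\underbrace{U_0+\int_0^\theta g(\eta)\,d\eta}_{U_L(\theta)}
\;+\;\underbrace{\sum_{0<\eta\le\theta}g(\eta)\,\mu(\{\eta\})}_{U_S(\theta)} .
\]
The function $U_L$ has Lipschitz constant $C$, and $U_S$ is a right-continuous
saltus function of total variation at most $C\mu([0,2\pi])\le C$.
\end{proof}

\section{Structure of flows}\label{structure}

The constant states and admissible shocks from which \cite{R} starts can now be
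read off from the proof. Consider the right-continuous version of $U$, and let
$J\in\mathcal J$. On either side of $\theta_J$ in $J$, the function $w$ is
Lipschitz and nonzero, and $U$ is Lipschitz by \eqref{affine}. There \eqref{key}
reduces to $w'=2mL=P'$, so $p$ is constant by \eqref{linear}. Then
\eqref{vecmom} and \eqref{mass} give $m\vec u\,'=0$. Since $h$ is also constant,
so is $U$.

Thus $J$ carries either one constant state, or two that are separated by a shock
at $\theta_J$. If $m>0$, the gas moves toward smaller $\theta$, and $S$ is
nonincreasing, so at a shock $\chi$ jumps from $0$ to $1$. If $m<0$, both
directions are reversed. In each case the gas enters the shock with $|N|>c$ and
leaves it with $|N|<c$, which are the Lax conditions.

At the remaining points of a sector $R$ vanishes, so $U$ is continuous by
\eqref{affine}, and $|N|=c$. This set contains the Prandtl--Meyer waves and the
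points of the sector at which shocks accumulate. Contact discontinuities lie in
$Z$, and Lemma \ref{contacts} bounds their number by
$2\sqrt{\rho_{\max}/\rho_{\min}}$. For the finer question of which sequences of
waves can occur, we refer to \cite[Sections 10 and 11]{R}.

\end{document}
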